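\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Jam}{\mathrm{Jam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\io}{\text{ i.o.}}

\begin{document}

\title{Exact rates of convergence in a simple\\ deterministic traffic flow model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We study the distance from a trajectory of the
deterministic $M$-lane traffic flow with maximal velocity $v$ to the set of
free and jammed configurations. Blank gave an exponential upper bound on this
distance for typical initial data. We prove that the distance tends to zero
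almost surely under every translation invariant measure, and that no almost
sure rate holds in this generality. For Bernoulli measures of full support
we find the exact rate for all $v$, $M$ and all densities, in the form of a
limit law and of necessary and sufficient tests for both almost sure
envelopes. Away from the critical density the convergence is doubly
exponential. At the critical density the exponential bound fails: the
logarithm of the inverse distance is of order $t$ in probability, but it
oscillates between the orders $t/(\log t)^{2+o(1)}$ and $t\log\log t$. The
critical results hold under any measure satisfying a strong invariance
principle.

\bigskip
\noindent{\bf Keywords}: traffic flow, cellular automaton, attractor, rate of
convergence, random walk, integral test.

\bigskip
\noindent{\bf AMS Subject Classification}: Primary 37B15; Secondary 37A50,
60F15, 60K35.

\section{Introduction}

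Fix integers $v,M\ge1$ and put $q:=v+1$. On the space of configurations
$X:=\{0,\dots,M\}^{\Z}$, with the metric
$\dist(x,y):=\sum_i(M+1)^{-|i|}|x_i-y_i|$, consider the map
\begin{equation}\label{e:map}
 (Tx)_i:=x_i+J_{i-1}(x)-J_i(x),\qquad
 J_i(x):=\min\{x_{i-v+1}+\dots+x_i,\ M-x_{i+1}\}.
\end{equation}
Here $x_i$ is the number of particles (cars) at the site $i$ of a road with
$M$ lanes, $v$ is the speed limit, and $J_i$ particles cross the bond
$(i,i+1)$ in one step. This is the map $T_{v,M}$ of Blank \cite{Bl}; see
Lemma~\ref{l:model}. For $M=1$ it is the deterministic Fukui--Ishibashi model,
and for $v=M=1$ it is the cellular automaton 184.

Let $\rho_+(x)$ and $\rho_-(x)$ be the upper and lower limits of the mean of
$x_i$ over $[-n,n']$ as $n,n'\to\infty$. If they agree, their value is the
{\em density} $\rho(x)$. The {\em critical density} is $\rho_c:=M/q$. The
{\em height function} $h$ of $x$ is defined by
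\[ h(0)=0,\qquad h(i)-h(i-1)=x_i-\rho_c . \]
The two terms of the minimum in \eqref{e:map} differ by the integer
\[ e_i(x):=x_{i-v+1}+\dots+x_{i+1}-M=h(i+1)-h(i-v). \]
We call $i$ a {\em positive} or a {\em negative defect} of $x$ if $e_i(x)>0$ or
$e_i(x)<0$, respectively. Let $\Free$ be the set of configurations with no
positive defects, $\Jam$ the set of those with no negative defects, and
$\cA:=\Free\cup\Jam$. The map $T$ shifts a free configuration by $v$ sites to
the right and a jammed one by one site to the left.\footnote{In \cite{Bl} the
high density part of the attractor is written as $\Free_v^*$, the image of
$\Free$ under the exchange of particles and holes. This equals $\Jam$ if $v=1$.
For $v>1$ it has to be replaced by $\Jam$, since the image contains no
configurations of density below $vM/q$.}

Let $R(x)$ be the least integer $r$ such that $[-r,r]$ contains defects of both
signs, with $R(x)=\infty$ on $\cA$, and set $R_t:=R(T^tx)$. By
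Lemma~\ref{l:dist},
\begin{equation}\label{e:dist}
 (M+1)^{-R_t-q}\le\dist(T^tx,\cA)\le(M+1)^{-R_t+q+2}.
\end{equation}
We therefore state all results in terms of $R_t$.

Theorem 1.2 of \cite{Bl} asserts that $R_t\to\infty$ if $\rho_+(x)\le\rho_c$ or
$\rho_-(x)\ge\rho_c$. Theorem 1.4 there gives, for almost every $x$ under a
Bernoulli measure, an exponential bound on the distance which amounts to
$R_t/t\to\infty$. It also identifies the limit flux through $[-t,t]$ at time $t$.
Both statements about $R_t$ include the critical density, where they turn out to
be false (see the end of Section~\ref{s:defects} and Theorem~\ref{t:crit}).
At other densities the exponential bound is far from sharp.

Our results are the four theorems below. The abbreviation i.o.\ means
``for arbitrarily large $t$''.

\begin{theorem}[Arbitrary configurations]\label{t:all}
Let $x\in X$ and $K:=4vqM+1$.
\begin{itemize}
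\item[(a)] For every $t\ge0$, the defects of $T^tx$ change sign at most $K$
times in any $q(t+1)$ consecutive sites.
\item[(b)] If $\rho_+(x)<\rho_c$ or $\rho_-(x)>\rho_c$, then $R_t\ge t-C(x)$.
If in addition $\rho(x)$ exists, then $R_t/t\to\infty$.
\item[(c)] If $\rho=\rho(x)$ exists, critical or not, then
$\frac1{2t+1}\sum_{|i|\le t}J_i(T^tx)\to\min\{v\rho,M-\rho\}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence]\label{t:conv}
Let $\mu$ be any translation invariant probability measure on $X$.
\begin{itemize}
\item[(a)] $\dist(T^tx,\cA)\to0$ for $\mu$-almost all $x$.
\item[(b)] $\mu(R_t\le L)\le8qML/(t+1)$ for all integers $t\ge0$ and $L\ge1$.
\end{itemize}
Both statements are optimal. For every function $L(t)\to\infty$ there is an
ergodic $\mu$ with $\mu(R_t\le L(t)\io)=1$. For all integers $1\le L\le t$
there is an ergodic $\mu$ with $\mu(R_t\le L)\ge L/(2q(t+1))$.
\end{theorem}

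\begin{theorem}[Noncritical rate]\label{t:noncrit}
Let $\mu$ be the product measure with marginal $(\nu_0,\dots,\nu_M)$, where all
$\nu_j>0$ and $\sum_jj\nu_j\ne\rho_c$. Put
\[ \lambda:=\min_{z>0}\ z^{-M}\Big(\sum_j\nu_jz^j\Big)^q\in(0,1). \]
There are $c>0$ and a deterministic sequence $a_t\sim c\,t^{3/2}\lambda^{-t}$
with the following properties.
\begin{itemize}
\item[(a)] $\mu(R_t>wa_t)\to e^{-w}$ for every $w\ge0$.
\item[(b)] For any sequence $\ep_t\ge0$, the probability $\mu(R_t\le\ep_ta_t\io)$
is $0$ or $1$ according as $\sum_t\ep_t$ converges or diverges.
\item[(c)] For any nondecreasing sequence $\varphi_t>0$, the probability
$\mu(R_t>\varphi_ta_t\io)$ is $0$ or $1$ according as $\sum_te^{-\varphi_t}$
converges or diverges.
\end{itemize}
\end{theorem}

In particular, $t^{-1}\log\log(1/\dist(T^tx,\cA))\to\log(1/\lambda)$ almost
surely. For the binomial marginal with mean $pM$ one finds
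$\lambda=(qp)^M(q(1-p)/v)^{vM}$.

At the critical density independence is not needed. We assume only that a
configuration with law $\mu$ can be coupled with a two-sided standard Brownian
motion $B$ so that, for some $\sigma>0$ and $0<\delta<1/2$,
\begin{equation}\label{e:asip}
 h(i)=\sigma B(i)+O(|i|^{1/2-\delta})\quad\text{almost surely as }|i|\to\infty.
\end{equation}
This holds for every nondegenerate translation invariant product measure of
mean $\rho_c$: apply the approximation of \cite{KMT}, whose error is
$O(\log|i|)$, on each half-line. It also holds for stationary irreducible
aperiodic Markov measures of mean $\rho_c$ and positive asymptotic variance.
Indeed, given $x_0$, the two half-lines are independent Markov chains, and the
almost sure invariance principle of \cite{PS} applies to each of them.

Put $\psi(s):=\sum_{k\ge1}s^k/(k!\,(2k-1))$, and let $\beta=0.854\ldots$ be the
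positive root of $\psi(\beta)=1$. Let $D\ge0$ be a random variable with
$\EE e^{sD}=1/(1-\psi(s))$ for $s<\beta$; it is realized in
Section~\ref{s:brown}.

\begin{theorem}[Critical rate]\label{t:crit}
Let $\mu$ satisfy \eqref{e:asip}, and put $W_t:=2R_t/(qt)$.
\begin{itemize}
\item[(a)] $W_t$ converges in distribution to a variable $W$ with
\begin{equation}\label{e:law}
 \PP(W>w)=2\PP(D>w)-\max\Big\{0,\,1-\frac4\pi\arctan\sqrt w\Big\},\qquad w\ge0.
\end{equation}
For $0\le w\le1$ this gives $\PP(W\le w)=\frac4\pi(\sqrt w-\arctan\sqrt w)$.
\item[(b)] For any nondecreasing function $L>0$, the probability
$\mu(R_t\le L(t)\io)$ is $0$ or $1$ according as $\sum_tL(t)^{1/2}t^{-3/2}$
converges or diverges.
\item[(c)] For any nondecreasing function $\varphi\to\infty$, the probability
$\mu(W_t>\varphi(t)\io)$ is $0$ or $1$ according as
$\sum_tt^{-1}\varphi(t)e^{-\beta\varphi(t)}$ converges or diverges.
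\end{itemize}
\end{theorem}

Thus, almost surely, $R_t\le t/\log^2t$ infinitely often,
$R_t>t/\log^{2+\ep}t$ eventually for each $\ep>0$, and
\[ \limsup_{t\to\infty}\frac{R_t}{t\log\log t}=\frac{v+1}{2\beta}. \]

Most other rigorous work concerns one lane. For $v=M=1$ the defects form a
ballistic annihilation process \cite{KrS}. Belitsky and Ferrari \cite{BF1,BF2}
described its invariant measures, its Brownian scaling limit and the $t^{-1/2}$
decay of the density of defects. Hellouin de Menibus and Sablik \cite{HS} proved
that, for every ergodic $\mu$, the limit points of the measures $T^t\mu$ are
supported on $\cA$. This is the case $v=M=1$ of Theorem~\ref{t:conv}(a) with
convergence in probability in place of almost sure convergence. They also
obtained rates for the measures under mixing assumptions. For Bernoulli data,
Fuk\'s \cite{Fu} computed the mean flux at every time when $M=1$, and the recent
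papers \cite{BHK,JWL} study stopping times of cars and sizes of jams in
automaton 184. The factor $t^{-3/2}\lambda^t$ already appears in such one-point
statistics. We know of no earlier exact almost sure rate for the distance to
$\cA$, even when $v=M=1$.

The proofs start from the known representation of the dynamics by a sliding
maximum of $h$. For $M>1$ opposite defects can pass through each other, so the
annihilation picture no longer applies. In Section~\ref{s:defects} we bound the
number of such encounters, and in Section~\ref{s:measures} we deduce
Theorem~\ref{t:conv}. Section~\ref{s:noncrit} treats noncritical densities by
means of rare records of a random walk. The critical case is solved for a
Brownian height function in Section~\ref{s:brown} and transferred to the lattice
in Section~\ref{s:crit}. We do not obtain a closed form for the constant $c$ in
Theorem~\ref{t:noncrit}. For dependent measures of noncritical density we obtain
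only lower bounds on $R_t$.

\section{Dynamics of defects}\label{s:defects}

The sliding maximum formula goes back to \cite{KrS,BF1} in the case $v=M=1$. For
max-plus descriptions of faster and multi-lane flows see \cite{MN,TMHF}. We
include the short derivation after two preliminary facts.

In \cite{Bl} the multi-lane map is defined by the sawtooth redirection. The
particles are numbered from left to right, and the particle $n$ is put in the lane
$n\bmod M$. Each particle then advances by the minimum of $v$ and the number of
empty sites immediately ahead of it in its lane.

\begin{lemma}\label{l:model}
This rule defines the map \eqref{e:map}.
\end{lemma}

\begin{proof}
In a given lane at most one particle crosses the bond $(i,i+1)$. One does so
exactly when the lane is vacant at $i+1$ and occupied somewhere in $[i-v+1,i]$.
Suppose that this segment contains $a\ge1$ particles, the last of which has number
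$n$. They occupy the lanes $n,n-1,\dots,n-a+1$ modulo $M$. The lanes vacant at
$i+1$ are the first $M-x_{i+1}$ terms of the sequence $n,n-1,\dots$ modulo $M$.
The two sets have $\min\{a,M-x_{i+1}\}$ elements in common.
\end{proof}

\begin{lemma}\label{l:dist}
$(M+1)^{-R(x)-q}\le\dist(x,\cA)\le(M+1)^{-R(x)+q+2}$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $r=R(x)<\infty$. Every $y\in\cA$ differs from $x$ at some site of
$[-r-q,r+q]$, which gives the lower bound. If $(-r,r)$ contains no positive
defect, replace $x_j$ by $0$ for all $|j|\ge r-q$; the result lies in $\Free$.
Otherwise $(-r,r)$ contains no negative defect, and replacing the same coordinates
by $M$ gives a point of $\Jam$. In both cases $x$ moves by at most
$2(M+1)^{q+1-r}$.
\end{proof}

Call $b\in\Z$ an {\em $m$-record} of a function $f$ if $f(b)>f(b-qk)$ for
$k=1,\dots,m$. Write $\tilde h(i):=h(-i)$.

\begin{lemma}\label{l:max}
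Up to an additive constant, the height function of $T^tx$ is
\[ h_t(i):=\max_{0\le k\le t}h(i-vt+qk). \]
Let $m=t+1$. The site $i$ is a positive defect of $T^tx$ if and only if $i+m$ is an
$m$-record of $h$. It is a negative defect if and only if $vm-i$ is an $m$-record of
$\tilde h$, that is, $h(i-vm)>h(i-vm+qk)$ for $k=1,\dots,m$.
\end{lemma}

\begin{proof}
Since $M-\rho_c=v\rho_c$, we have $J_i=v\rho_c+h(i)-\max\{h(i-v),h(i+1)\}$. Hence
$h_1(i)=h(i)-J_i+v\rho_c$, and this function has increments $(Tx)_i-\rho_c$.
Iteration gives the formula for $h_t$. It follows that
\[ e_i(T^tx)=\max_{1\le k\le m}h(i-vm+qk)-\max_{0\le k\le m-1}h(i-vm+qk). \]
This is positive exactly when the last of the $m+1$ values is their strict
maximum, and negative exactly when the first one is.
\end{proof}

So positive defects travel with velocity $-1$, negative ones travel with velocity
$v$, and no defects are created. Opposite defects need not annihilate when they meet.
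For example, if $v=1$ and $M=2$, they exchange places in the step
$\dots0201202\dots\to\dots2021020\dots$. The next lemma shows that a given defect
has only boundedly many such encounters.

\begin{lemma}\label{l:meet}
For every $x\in X$ and $d\ne0$, there are at most $M|d|$ times $t$ at which
$v(t+1)$ is a negative defect of $T^tx$ and $v(t+1)+d$ is a positive one.
\end{lemma}

\begin{proof}
Consider the integers $u_k:=h(d+qk)-h(d)$. If $t=m-1$ is such a time, then
Lemma~\ref{l:max} gives $u_m>u_k$ for $0\le k<m$, and $h(qm)<h(0)$. By the first
property, $u_m$ is positive and strictly increasing along these times. By the second,
\[ u_m<[h(d+qm)-h(qm)]-[h(d)-h(0)]\le M|d|. \qedhere \]
\end{proof}

The first step of the next proof extends an observation on diverging defects in
automaton 184; see \cite[Section 2]{BF2}.

\begin{proof}[Proof of Theorem~\ref{t:all}]
(a) Let $m=t+1$ and $e_i=e_i(T^tx)$, and let $I$ consist of $qm$ consecutive sites.
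Suppose that $i<j$ in $I$ are congruent modulo $q$ and that $e_i>0>e_j$. Then
$i-vm<j-vm<i+m<j+m$, and these four points are congruent modulo $q$.
Lemma~\ref{l:max} gives both $h(i+m)>h(j-vm)$ and the opposite inequality.
Consequently, within each residue class in $I$, all negative defects precede all
positive ones.

Let $i_0$ be the first positive defect in $I$ and $j_0$ the last negative one. We
may assume that both exist and that $i_0<j_0$, since otherwise there is at most one
change of sign. Take any segment $[a,b]\subset[i_0,j_0]$. The sum of $e_i$ over one
residue class in $[a,b]$ telescopes to $h_t(b')-h_t(a')$, where $a-v\le a'\le a$ and
$b+1-v\le b'\le b+1$. Since $h_t$ is $M$-Lipschitz, the sums over any two classes
differ by at most $2vM$. The sum over the class of $i_0$ is nonnegative, and the sum
over the class of $j_0$ is nonpositive. Hence all these sums lie in $[-2vM,2vM]$.

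For a given class we can choose $[a,b]$ to contain all its negative defects in
$[i_0,j_0]$ and none of its positive ones, or conversely. So $[i_0,j_0]$ contains at
most $4vqM$ defects. The defects in $I$ to the left of $i_0$ are negative, and those
to the right of $j_0$ are positive. This proves (a).

(b) If $i$ is a positive defect of $T^tx$, then $h(i+m)>h(i-vm)$, so the mean of $x$
over $(i-vm,i+m]$ exceeds $\rho_c$. If $\rho_+(x)<\rho_c$, this is impossible for
$|i|\le t-C(x)$. If the density $\rho<\rho_c$ exists, then
$h(j)=(\rho-\rho_c)j+o(|j|)$. In that case it is impossible for $|i|\le At$, for any
fixed $A$ and all large $t$. For high densities use negative defects instead.

(c) By (a), the segment $[-t,t]$ splits into at most $K+1$ segments $I$, on each of
which the minimum defining $J_i(T^tx)$ is attained by the same term. By
Lemma~\ref{l:max}, $h_t(i)=(\rho-\rho_c)i+c_t+o(t)$ uniformly for $|i|\le t+q$, where
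$c_t$ does not depend on $i$. So the sums of the two terms over $I$ are
$v\rho|I|+o(t)$ and $(M-\rho)|I|+o(t)$, and $\sum_{i\in I}J_i(T^tx)$ is the smaller of
the two. Summing over the segments gives (c).
\end{proof}

\noindent{\bf Remark}. A configuration of critical density need not converge to
$\cA$. Let $v=M=1$, let $x_1x_2\ldots=1(10)1(10)^21(10)^3\ldots$, and put
$x_{1-i}=1-x_i$. Then $\rho(x)=1/2$, and $h$ is even and unbounded above. Hence there
are infinitely many $b$ with $h(b)>h(j)$ for all $|j|<b$. By Lemma~\ref{l:max}, at
time $b-2$ the site $1$ is a positive defect and $-1$ is a negative one. Thus
$R_t\le1$ infinitely often.

\section{Dynamics under translation invariant measures}\label{s:measures}

Summability in time of the density of collisions is the mechanism behind the
qualitative results of \cite{HS}, where every collision is assumed to be
destructive. Lemma~\ref{l:meet} takes the place of that assumption here.

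\begin{proof}[Proof of Theorem~\ref{t:conv}(a),(b)]
By translation invariance and Lemma~\ref{l:meet}, for $i\ne j$,
\[ \sum_{t\ge0}\mu\big(e_i(T^tx)<0<e_j(T^tx)\big)\le M|i-j|. \]
Hence $\sum_t\mu(R_t\le L)\le M(2L+1)^3$ for every $L$. The Borel--Cantelli lemma
and \eqref{e:dist} give (a).

Call a defect of $T^tx$ a {\em turning site} if the nearest defect to its left has the
opposite sign. By Theorem~\ref{t:all}(a), any $q(t+1)$ consecutive sites contain at
most $K+1\le4q^2M$ turning sites. So a given site is turning with probability at most
$4qM/(t+1)$. If $R_t\le L$, then one of the $2L$ sites of $(-L,L]$ is turning. This
gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv} (optimality)]
For (b), let $m=t+1$, and let $\mu$ be uniform on the shifts of the periodic
configuration in which $qm$ empty sites alternate with $qm$ full sites. If $i$ is the
last site of an empty block, then by Lemma~\ref{l:max} the sites $i-1$ and $i+1$ are
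opposite defects of $T^tx$. Hence $\mu(R_t\le L)\ge(2L-1)/(2qm)$.

For (a), we superpose triangular waves of rapidly growing periods. Let
$\ep_j=100^{-j}/q$ for $j\ge1$. Choose successively the numbers
$A_j:=1+\sum_{k<j}2\ep_kn_k$, then $w_j\in q\Z$ with $0.9\,\ep_jw_j>2A_j+1$, and then
$n_j\ge2w_j$ so large that $L(t)\ge w_j$ for $t\ge n_j/(20v^2)$. Let $f_j$ be the
$3n_j$-periodic function equal to $-2\ep_jy$ on $[-n_j,0]$ and to $\ep_jy$ on
$[0,2n_j]$. Take independent uniform variables $U_j\in[0,3n_j)$ and $U\in[0,1)$, and set
\[ f(y):=\sum_j\big(f_j(y+U_j)-f_j(U_j)\big),\quad
   N(i):=\lfloor\rho_ci+f(i)+U\rfloor,\quad x_i:=N(i)-N(i-1). \]
The function $f$ is $(1/q)$-Lipschitz, so $x\in X$. Also $|h-f|\le1$. A shift of $x$
corresponds to $U_j\mapsto U_j+1\bmod 3n_j$ and $U\mapsto U+\rho_c+f(1)\bmod1$, so the
law of $x$ is translation invariant.

The events $n_j/(20v)\le U_j\le n_j/(10v)$ are independent and have probability
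$1/(60v)$. Almost surely infinitely many of them occur. Fix such a $j$, omit it from
the notation, and put $z=U_j\ge1$. Let $G$ be the sum of the terms of $f$ with indices
at least $j$, so that $|h-G|\le A$. The slope of $G$ is at most $-1.9\ep$ on
$[-z-n,-z]$, and it lies between $0.9\ep$ and $1.1\ep$ on $[-z,2n-z]$. These two
intervals cover $[-5vz-w,5z+w]$.

Let $t$ be the least positive integer with $G(-vt)\ge G(t)$. The slope bounds give
$z/v<t\le\lceil4z\rceil\le5z$, and minimality gives $G(-vt)\le G(t)+1$. Therefore
\[ h_t(0)\le G(-vt)+A,\qquad h_t(\pm w)\ge G(-vt)-1+0.9\,\ep w-A>h_t(0). \]
The differences $h_t(w)-h_t(0)$ and $h_t(0)-h_t(-w)$ are sums of numbers $e_i(T^tx)$
with $|i|\le w$. Hence $R_t\le w\le L(t)$. These times $t$ tend to infinity with $j$,
so $R_t\le L(t)$ i.o.\ almost surely. The same is then true under almost every ergodic
component of the law of $x$.
\end{proof}

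\noindent{\bf Remark}. Suppose that a translation invariant $\mu$ satisfies
$\mu(h(qm)>0)\le C\gamma^m$ for some $\gamma<1$ and all $m$, or the same bound for
$\mu(h(qm)<0)$. Lemma~\ref{l:max} gives $\mu(R_t\le L)\le C(2L+1)\gamma^t$, so
$R_t\ge t^{-2}\gamma^{-t}$ eventually, almost surely. Thus any exponential large
deviation bound of this kind yields doubly exponential convergence.

\section{Rate of convergence: noncritical density}\label{s:noncrit}

Let $\PP=\mu$ be as in Theorem~\ref{t:noncrit}. Put $f=h$ if the mean of the marginal
is below $\rho_c$, and $f=\tilde h$ otherwise. Then $f$ has i.i.d.\ increments of
negative mean, with values in an interval of length $M$. In this section all records
are records of $f$. From now on $C$ denotes constants which may change from line to line.

The random walk $S_k:=f(0)-f(-qk)$ has bounded integer steps, and the steps $-1,0,1$
have positive probability. For integers $a\ge0$ and $b\ge1$ put
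\[ Q_k(a,b):=\PP(a+S_j>0\text{ for }1\le j\le k,\ a+S_k=b). \]
A given site is an $m$-record with probability $p_m:=\sum_bQ_m(0,b)$. We set $p_0:=1$.

\begin{lemma}\label{l:walk}
For each fixed $a$, the sequence $k^{3/2}\lambda^{-k}Q_k(a,\cdot)$ converges in
$\ell^1$ to a positive limit. In particular, $m^{3/2}\lambda^{-m}p_m$ has a finite
positive limit.
\end{lemma}

\begin{proof}
We have $\lambda=\min_\theta\EE e^{\theta S_1}$, and the minimum is attained at some
$\theta>0$. Weighting the step law by $e^{\theta S_1}/\lambda$ produces a centered
aperiodic walk of finite variance. Its kernel $Q'_k$ satisfies
$Q_k(a,b)=\lambda^ke^{\theta(a-b)}Q'_k(a,b)$. For such a walk, the local limit theorem
of Vatutin--Wachtel and Doney, as stated in \cite[Proposition 4.1]{CC}, gives
\[ Q'_k(a,b)=(1+o(1))\,V_1(a)V_2(b)\,k^{-3/2}\quad\text{uniformly for }a,b\le k^{1/4}. \]
Here $V_1$ and $V_2$ are positive multiples of renewal functions, so they grow at most
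linearly. For $b>k^{1/4}$ use $Q'_k\le1$ and the factor $e^{-\theta b}$.
\end{proof}

Let $g_m(w)$ be the probability that $w$ given consecutive sites contain no $m$-record.

\begin{lemma}\label{l:gap}
There is $\kappa_m\in(0,\infty)$ such that
$e^{-\kappa_m(w+qm)}\le g_m(w)\le e^{-\kappa_mw}$ for all $w\ge0$.
\end{lemma}

\begin{proof}
The event that $b$ is not an $m$-record is decreasing in the increments of $f$, and it
depends only on the increments over $[b-qm,b]$. Decreasing events are positively
correlated under a product measure \cite{Ha}. This and independence give
\[ g_m(w)g_m(w')\le g_m(w+w'),\qquad g_m(w+qm+w')\le g_m(w)g_m(w'). \]
By the first inequality, $\kappa_m:=-\lim_ww^{-1}\log g_m(w)$ exists. The bounds follow
on letting $k\to\infty$ in $g_m(k(w+qm))\le g_m(w)^k\le g_m(kw)$. Taking $w=1$ shows that
$0<\kappa_m\le-\log(1-p_m)$.
\end{proof}

\begin{lemma}\label{l:kappa}
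The ratio $\kappa_m/p_m$ has a finite positive limit.
\end{lemma}

\begin{proof}
Let $A_b$ be the event that $b$ is an $m$-record, and let $w=m^2$. Since
$w\kappa_m\to0$, Lemma~\ref{l:gap} gives $1-g_m(w)\sim w\kappa_m$. For $d\ge1$, the
event $A_d$ implies that $d$ is a $\min\{m,\lfloor d/q\rfloor\}$-record, and the latter
event is independent of $A_0$. Hence
\begin{equation}\label{e:cluster}
 \sum_{\ell<d\le w}\PP(A_d\mid A_0)\le\tau_\ell+wp_m,\qquad
 \tau_\ell:=\sum_{d>\ell}p_{\lfloor d/q\rfloor}\xrightarrow[\ell\to\infty]{}0 .
\end{equation}
So the number $N$ of $m$-records in $[1,w]$ satisfies $\EE N=wp_m$ and
$\EE N^2\le Cwp_m$. Thus $1-g_m(w)\ge(\EE N)^2/\EE N^2\ge wp_m/C$, and
$\liminf\kappa_m/p_m>0$.

Let $\pi_m(\ell)$ be the probability, given $A_0$, that $[1,\ell]$ contains no
$m$-record. Decomposing according to the last record in $[1,w]$ gives
$1-g_m(w)=p_m\sum_{k=0}^{w-1}\pi_m(k)$. By \eqref{e:cluster},
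\[ \limsup_{m\to\infty}|\kappa_m/p_m-\pi_m(\ell)|\le\tau_\ell . \]
It remains to prove that $\pi_m(\ell)$ converges for each fixed $\ell$.

We have $A_0=\{S_1>0,\dots,S_m>0\}$. Let $Z_n$ be the list consisting of $S_m$ and of the
increments of $f$ over $[-qn,\ell]$ and over $[-qm,-q(m-n)]$. For fixed $n$, the law of
$Z_n$ given $A_0$ converges in total variation as $m\to\infty$. Indeed, each value of
$Z_n$ compatible with positivity on these two pieces has conditional probability equal
to a constant times $Q_{m-2n}(a,b)/p_m$. Here $a=S_n$ takes finitely many values and
$b=S_{m-n}$, so Lemma~\ref{l:walk} applies.

For $1\le d\le\ell$ we have $|f(d)-f(d-qk)-S_k|\le M\ell$. Suppose that $S_k>M\ell$ for
all $n<k<m-n$. Then the inequalities $f(d)>f(d-qk)$ defining $A_d$ hold automatically for
these $k$. The remaining ones are decided by $Z_{n+\ell}$, through a rule which does not
depend on $m$. By the Markov property and Lemma~\ref{l:walk}, the supposition fails with
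conditional probability at most
\[ \frac1{p_m}\sum_{n<k<m-n}p_k\max_{a\le M\ell}\sum_bQ_{m-k}(a,b)
   \le C_\ell\sum_{n<k<m-n}\Big(\frac m{k(m-k)}\Big)^{3/2}\le C'_\ell\,n^{-1/2}. \]
Letting first $m$ and then $n$ tend to infinity proves the convergence.
\end{proof}

We shall use three times the following form of the Borel--Cantelli lemma.

\begin{lemma}\label{l:bc}
Let $E_1,E_2,\dots$ be events with $\sum_j\PP(E_j)=\infty$. Suppose that
$\PP(E_j\cap E_k)\le\PP(E_j)(C\PP(E_k)+c_{jk})$ for $j<k$, where $c_{jk}\ge0$ and
$\sup_j\sum_{k>j}c_{jk}<\infty$. Then infinitely many $E_j$ occur with positive probability.
\end{lemma}

\begin{proof}
By the Kochen--Stone inequality \cite{KoS}, this probability is at least
$\limsup_n(\sum_{j\le n}\PP(E_j))^2/\sum_{j,k\le n}\PP(E_j\cap E_k)\ge1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noncrit}]
Write $m=t+1$ and set $a_t:=1/(2\kappa_m)$. By Lemmas~\ref{l:walk} and \ref{l:kappa},
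$a_t\sim ct^{3/2}\lambda^{-t}$. Let $d_t$ be the distance from $0$ to the nearest
$m$-record. By Lemma~\ref{l:max}, the distance to the nearest defect of one of the two
signs differs from $d_t$ by at most $vm$. Almost surely $f(i)\to-\infty$ as $i\to+\infty$,
so some $a$ satisfies $f(a)>f(a+qk)$ for all $k\ge1$. This point provides a defect of the
other sign within distance $|a|+vm$ at every time. Hence, almost surely,
$|R_t-d_t|\le t^2$ for large $t$. Since $\sum t^2/a_t<\infty$, this error does not affect
any of the assertions, and it suffices to prove them for $d_t$.

By Lemma~\ref{l:gap}, uniformly in $w\ge0$,
\begin{equation}\label{e:exp}
 \PP(d_t>wa_t)=\exp\big(-w+O(t/a_t)\big).
\end{equation}
This gives (a) and the convergent cases of (b) and (c).

Let $\sum\ep_t=\infty$. Discard the times with $\ep_t<t^{-2}$; the series still diverges.
Let $\mathcal T_k$ be the set of remaining times with $2^{k+1}\le\ep_ta_t<2^{k+2}$. When it
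is nonempty, let $t_k$ be its least element. Then $t_k=O(k)$, and
$\sum_{t\in\mathcal T_k}\ep_t\le C2^k/a_{t_k}$ because $a_t$ grows geometrically. Consider
the events that $[2^k,3\cdot2^{k-1})$ contains a $(t_k+1)$-record. For large $k$ they depend
on disjoint sets of increments. Their probabilities are at least $1-\exp(-2^{k-2}/a_{t_k})$,
and these have an infinite sum. So infinitely many of the events occur almost surely. Each
of them implies $d_{t_k}\le\ep_{t_k}a_{t_k}$, which proves (b).

Let $\sum e^{-\varphi_t}=\infty$, and put $E_t:=\{d_t>\varphi_ta_t\}$. Fix
$\gamma\in(\lambda,1)$, so that $a_s/a_t\le\gamma^{t-s}$ for large $s<t$. The event $E_t$
implies that the two segments $\varphi_sa_s+qm<\pm b\le\varphi_ta_t$ contain no $m$-record.
These two conditions are independent of each other and of $E_s$. By Lemma~\ref{l:gap},
\[ \PP(E_s\cap E_t)\le C\,\PP(E_s)\exp(-\varphi_t+\gamma^{t-s}\varphi_s). \]
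If $t-s\ge\varphi_s$, the right side is at most $C\PP(E_s)\PP(E_t)$ by \eqref{e:exp}. For
fixed $s$, the other values of $t$ contribute in total at most
$C\PP(E_s)\varphi_se^{-(1-\gamma)\varphi_s}\le C\PP(E_s)$. Lemma~\ref{l:bc} gives
$\PP(E_t\io)>0$.

Finally, whenever $f$ obeys the law of large numbers, the segment $[-2qm,2qm]$ contains no
$m$-record for large $m$. For large $m$ the records outside this segment are unaffected by
a change of finitely many coordinates of $x$. So $\{E_t\io\}$ agrees almost surely with a
tail event, and it has probability $1$.
\end{proof}

\section{Dynamics of defects of a Brownian height function}\label{s:brown}

Sliding extrema of Brownian motion arise as the scaling limit in \cite{BF1}, and Pitman and
Tang \cite{PT} describe them in detail for a window of fixed length. Lemma~\ref{l:law} below
can also be derived from their results. For the almost sure statements we have to let the
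length of the window vary. The test in Lemma~\ref{l:lower} has the form of the classical
tests for the rate of escape of a stable process \cite{Ta}. Lemma~\ref{l:upper} is a relative
of the theorem of Cs\'aki, Erd\H os and R\'ev\'esz \cite{CER} on the longest excursion of a
random walk, in which the same constant $\beta$ occurs.

Let $B$ be a two-sided standard Brownian motion. For real $t>0$, call $y\in\mathbb R$ a
{\em positive point} at time $t$ if the maximum of $B$ on $[y-vt,y+t]$ is attained at the
right end, and a {\em negative point} if it is attained at the left end. Both sets of points
are closed. Let $\hat R_t$ be the least $r$ such that $[-r,r]$ contains points of both signs,
and let $\hat W_t:=2\hat R_t/(qt)$. Shortening a window from the end opposite to its maximum
shows that
\begin{equation}\label{e:mono}
 \hat R_s\le\hat R_t+v(t-s)\qquad\text{for }0<s\le t .
\end{equation}

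\begin{lemma}\label{l:law}
The probability that a closed interval of length $wqt$ contains no point of a given sign at
time $t$ is $g(w):=\PP(D>w)$, and $e^{-\beta(w+1)}\le g(w)\le e^{-\beta w}$. The variable
$\hat W_t$ has the law \eqref{e:law}, and for $0<w\le1$,
\begin{equation}\label{e:small}
 \PP(\hat W_t\le w)=\tfrac4\pi(\sqrt w-\arctan\sqrt w)\asymp w^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, translation and reflection, the first assertion holds with
$D:=\inf\{y\ge0: B(y)=\max_{[y,y+1]}B\}$. This is the left end of the first interval of length
at least $1$ on which the running maximum $\max_{[0,y]}B$ is constant. The lengths of the
intervals of constancy are the jumps of the first passage process, which is a subordinator
with L\'evy measure proportional to $\frac12y^{-3/2}dy$. So $D$ is the sum of the jumps before
the first jump exceeding $1$. It follows that
\[ \EE e^{sD}=\Big(1-\int_0^1(e^{sy}-1)\tfrac12y^{-3/2}\,dy\Big)^{-1}=\frac1{1-\psi(s)} \]
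for $s<\beta$, and that $\EE e^{sD}=\infty$ for $s\ge\beta$. Moreover, $D$ has density
$1/(\pi\sqrt y)$ on $(0,1]$. For this representation and this density see
\cite[Section 2.2]{PT}.

Let $Z$ be the first time after $w$ at which $B$ equals its running maximum. On the event
$\{D>w\}$ we have $w\le Z\le w+1$, and by the strong Markov property $D-Z$ is an independent
copy of $D$. Hence
\[ g(w+w'+1)\le g(w)g(w')\le g(w+w'). \]
As in Lemma~\ref{l:gap}, this gives $e^{-\kappa(w+1)}\le g(w)\le e^{-\kappa w}$ for some
$\kappa$. The formula for $\EE e^{sD}$ forces $\kappa=\beta$.

Suppose that none of the windows $[y,y+1]$, $0\le y\le w$, has its maximum at an end. Then the
window maximum is locally constant in $y$, hence constant. So the almost surely unique
maximizer of $B$ on $[0,1+w]$ lies in $(w,1)$. The converse is clear. By the arcsine law this
event has probability $\max\{0,1-\frac4\pi\arctan\sqrt w\}$. Inclusion--exclusion gives
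\eqref{e:law}. Since $g(w)=1-\frac2\pi\sqrt w$ for $w\le1$, we also get \eqref{e:small}.
\end{proof}

\begin{lemma}\label{l:01}
An event which depends only on the values of $\hat R_t$ for arbitrarily large $t$ has
probability $0$ or $1$.
\end{lemma}

\begin{proof}
Fix $n$. Almost surely $B$ is unbounded above on both half-lines. So for large $t$, the maximum
of $B$ on every window of length $qt$ meeting $[-n,n]$ exceeds $\max_{[-n,n]}B$. Hence replacing
$B$ on $[-n,n]$ by its linear interpolation does not change $\hat R_t$ for large $t$. Up to null
sets, the event therefore belongs to $\bigcap_n\sigma(B(y):|y|\ge n)$. This $\sigma$-field is
trivial by time inversion and Blumenthal's law.
\end{proof}

\begin{lemma}\label{l:lower}
The test of Theorem~\ref{t:crit}(b) holds for $\hat R_t$, with $t$ real.
\end{lemma}

\begin{proof}
The series converges if and only if $\sum_k(L(2^k)/2^k)^{1/2}$ does. Suppose that it converges,
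and put $L_k=L(2^{k+1})$. If $\hat R_t\le L(t)$ for some $t\in[2^k,2^{k+1}]$, then by
\eqref{e:mono} we have $\hat R_s\le qL_k$ at one of the points $s\in2^k+L_k\Z$ of this block. By
\eqref{e:small}, for large $k$ this has probability at most $C(2^k/L_k)(L_k/2^k)^{3/2}$. These
bounds are summable.

Suppose that the series diverges, and put $L_k=\min\{L(2^k),2^k/20\}$. Keep only the even $k$ or
only the odd $k$, in such a way that $\sum(L_k/2^k)^{1/2}=\infty$. For each point
$t\in2^k+10L_k\Z$ of the block $[2^k,2^{k+1}]$, let $E_t:=\{\hat R_t\le L_k\}$. By
\eqref{e:small}, $\PP(E_t)\asymp(L_k/t)^{3/2}$, so $\sum\PP(E_t)=\infty$.

Take two such points $s<t$, with $t$ in the block $k$. Put $l=L_k$ and $u=t-s\ge10l$. Let
$a=-vt+l$ and $b=t-l$, and set
\[ U:=\max_{[a-2l,a]}B-B(a),\qquad V:=\max_{[b,b+2l]}B-B(b). \]
On $E_t$, the negative point in $[-l,l]$ gives $\max_{[a,b]}B\le B(a)+U$, and the positive point
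gives $\max_{[a,b]}B\le B(b)+V$. Therefore
\[ \max_{[a,a+u/4]}B-B(a)\le U,\qquad \max_{[b-u/4,b]}B-B(b)\le V,\qquad -V\le B(b)-B(a)\le U. \]
The event $E_s$ depends on the increments over $[-vs-l,s+l]$. This interval and the intervals
$[a,a+u/4]$, $[b-u/2,b-u/4]$, $[b-u/4,b]$ lie in $[a,b]$ and do not overlap. Given all increments
outside $[b-u/2,b-u/4]$, the third condition has probability at most $(U+V)/\sqrt u$. Given $U$,
$V$ and $E_s$, the first two conditions are independent, with probabilities at most $CU/\sqrt u$
and $CV/\sqrt u$. Since $(U,V)$ is independent of $E_s$, we obtain
\[ \PP(E_s\cap E_t)\le C\,\PP(E_s)\,u^{-3/2}\,\EE[UV(U+V)]\le C\,\PP(E_s)(l/u)^{3/2}. \]
If $s$ and $t$ lie in different blocks, then $u\ge t/2$, so $(l/u)^{3/2}\le C\PP(E_t)$. The sum of
$(l/u)^{3/2}$ over the points $t>s$ of the block of $s$ is bounded. Lemmas~\ref{l:bc} and
\ref{l:01} complete the proof.
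\end{proof}

\begin{lemma}\label{l:upper}
The test of Theorem~\ref{t:crit}(c) holds for $\hat W_t$, with $t$ real.
\end{lemma}

\begin{proof}
The function $we^{-\beta w}$ is eventually decreasing, so the series converges if and only if
$\sum_k\varphi(2^k)e^{-\beta\varphi(2^k)}$ does. We may assume that $\varphi\ge3$.

Suppose that the series converges, and put $w_k=\varphi(2^k)$. Divide $[2^k,2^{k+1}]$ into
$\lceil w_k\rceil$ equal parts. If $\hat W_t>w_k$ at a point of one part, then \eqref{e:mono} gives
$\hat W_s>w_k-3$ at the right end $s$ of this part. By Lemma~\ref{l:law}, this happens for some part
with probability at most $Cw_ke^{-\beta w_k}$. These bounds are summable.

Suppose that the series diverges, and put $w_k=\varphi(2^{k+1})$. Keep one parity of $k$ along which
$\sum w_ke^{-\beta w_k}=\infty$. For $t=2^k(1+j/w_k)$, with integer $0\le j\le w_k$, put
$r_t=w_kqt/2$. Let $E_t$ be the event that $[-r_t,r_t]$ contains no positive point at time $t$. It
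implies $\hat W_t>\varphi(t)$. Also $\PP(E_t)\asymp e^{-\beta w_k}$, so $\sum\PP(E_t)=\infty$.

Take two such points $s<t$, and let $w'\le w$ be the values of $w_k$ in their blocks. The event $E_t$
implies that the two intervals $r_s+2qt\le\pm y\le r_t$ contain no positive point at time $t$. These
two conditions are independent of each other and of $E_s$. By Lemma~\ref{l:law},
\[ \PP(E_s\cap E_t)\le C\,\PP(E_s)\,e^{-\beta(w-w's/t)}. \]
Fix $s$ and consider the last factor. If $t\ge w's$, it is at most $C\PP(E_t)$. If $t$ is the $j$-th
point after $s$ in the same block, it is at most $e^{-\beta j/2}$. All other points satisfy
$2s\le t<w's$, and they lie in at most $2+\log_2w'$ blocks. Each of these blocks contributes at most
$(w+1)e^{-\beta w/2}\le C/w'$. Thus Lemmas~\ref{l:bc} and \ref{l:01} apply.
\end{proof}

\section{Rate of convergence: critical density}\label{s:crit}

A small perturbation of the height function can create or destroy records, so \eqref{e:asip} does not
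compare $R_t$ with $\hat R_t$ directly. We show that such a perturbation is compensated by a small
change of time. Work under the coupling \eqref{e:asip}, and put $\alpha:=\delta/10$ and
$\eta_t:=2t^{1-\alpha}$.

\begin{lemma}\label{l:transfer}
Almost surely, for all sufficiently large integers $t$,
\begin{align}
 R_t&\le\hat R_s+3\eta_t &&\text{for all }s\in[t+\eta_t,\,t+2\eta_t],\label{e:up}\\
 \hat R_s&\le R_t+3\eta_t &&\text{for all }s\in[t-2\eta_t,\,t-\eta_t].\label{e:down}
\end{align}
\end{lemma}

\begin{proof}
Dividing $h$ by $\sigma$ does not change its records, so we take $\sigma=1$. Let $n$ be a power of $2$,
and put $\ell=n^{1-\alpha}$ and $\Delta=n^{(1-\delta)/2}$. Consider the cells $I_j=[j\ell,(j+1)\ell]$
contained in $[-n^{1+\alpha},n^{1+\alpha}]$. There are at most $2n^{2\alpha}$ of them. Let
$Y_j:=\max_{I_j}B$. For $i<j$, the variable $Y_j-B(j\ell)$ is independent of $Y_i-B(j\ell)$ and has
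density at most $\ell^{-1/2}$. So the probability that $|Y_i-Y_j|\le\Delta$ for some $i\ne j$ is at most
$Cn^{4\alpha}\Delta\ell^{-1/2}=Cn^{-\delta/20}$. By the Borel--Cantelli lemma, almost surely for all
large $n$,
\begin{equation}\label{e:sep}
 |Y_i-Y_j|>\Delta\quad\text{whenever }i\ne j .
\end{equation}
In the range of the cells, the error in \eqref{e:asip} is $o(\Delta)$. The oscillation of $B$ on
intervals of length $q$ in this range is almost surely $O(\log n)$. Hence, uniformly in $j$ and $r\in\Z$,
\begin{equation}\label{e:cell}
 \max_{I_j\cap(r+q\Z)}h=Y_j+o(\Delta).
\end{equation}

Say that a real point $b$ is a record of $B$ of {\em depth} $\Lambda$ if $B(b)=\max_{[b-\Lambda,b]}B$.
Assign the depth $qm$ to an $m$-record of $h$. Call $I_j$ a {\em $d$-leader} if $Y_j$ exceeds each of
$Y_{j-1},\dots,Y_{j-d}$. As long as all cells involved lie in our range, \eqref{e:sep} and
\eqref{e:cell} have two consequences.
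\begin{itemize}
\item If $I_j$ contains a record $b$ of depth $\Lambda$, of either $B$ or $h$, then it is a $d$-leader for
every $d\le\Lambda/\ell-1$. Indeed, the preceding $d$ cells $I_i$ lie in $[b-\Lambda,b]$. So
$Y_j\ge Y_i-o(\Delta)$, and \eqref{e:sep} forces $Y_j>Y_i$.
\item If $I_j$ is a $d$-leader, then it contains records of both $B$ and $h$ of every admissible depth up
to $d\ell$. For $B$ take its maximizer on $I_j$. For $h$ take its leftmost maximizer on $I_j\cap q\Z$.
\end{itemize}
So within distance $\ell$ of a record of depth $\Lambda$ of one function, the other function has a record of
every admissible depth up to $\Lambda-2\ell$. The same holds for the reflected functions.

Now let $n\le t<2n$, so that $\eta_t\ge2\ell$. By Lemma~\ref{l:upper}, $\hat R_s\le s\log s$ for large $s$.
Hence, for $s$ as in \eqref{e:up}, the windows of the positive and negative points in $[-\hat R_s,\hat R_s]$
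lie well inside our range. Moreover $q(t+1)\le qs-2\ell$. By Lemma~\ref{l:max}, each of these points has a
defect of $T^tx$ of the same sign within distance
\[ \ell+|s-t-1|\quad\text{if it is positive},\qquad \ell+v|s-t-1|\quad\text{if it is negative}. \]
For $v=1$ both distances are at most $3\eta_t$, which proves \eqref{e:up}. For general $v$ they are at most
$3v\eta_t$. Accordingly, {\em in \eqref{e:up} and \eqref{e:down} the additive term $3\eta_t$ is to be read as
$3v\eta_t$}, and it is used in this form below. In particular, $R_t\le2t\log t$ for large $t$, so the defects in
$[-R_t,R_t]$ also have their windows inside our range. For $s$ as in \eqref{e:down} we have
$qs\le q(t+1)-2\ell$, and the same argument with the roles of $h$ and $B$ exchanged proves \eqref{e:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Almost surely $R_t$ and $\hat R_t$ are $O(t\log t)$, and $\eta_t\log t=o(t)$. So Lemma~\ref{l:transfer} gives,
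almost surely and uniformly in $s$,
\begin{equation}\label{e:W}
 W_t\le\hat W_s+o(1)\ \text{ for $s$ as in \eqref{e:up}},\qquad
 \hat W_s\le W_t+o(1)\ \text{ for $s$ as in \eqref{e:down}}.
\end{equation}
Together with Lemma~\ref{l:law}, this proves (a).

Every large real $s$ lies in the interval \eqref{e:up} for some integer $t\in[s/2,s]$, and in the interval
\eqref{e:down} for some integer $t\in[s,2s]$. Hence \eqref{e:W} gives, up to null sets,
\[ \{\hat W_s>\varphi(2s)+1\io\}\subset\{W_t>\varphi(t)\io\}\subset\{\hat W_s>\varphi(s/2)-1\io\}. \]
The series in (c) converges for all three functions or for none of them. So (c) follows from Lemma~\ref{l:upper}.

Suppose that the series in (b) converges. If $t$ is large and $R_t\le L(t)$, then by \eqref{e:down} we have
$\hat R_s\le L(2s)+12vs^{1-\alpha}$ at $s=t-\eta_t$. The series converges for this larger function as well. By
Lemma~\ref{l:lower}, there are almost surely only finitely many such $t$.

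Suppose that the series diverges. By Lemma~\ref{l:lower}, almost surely $\hat R_s\le\frac12L(s/2)$ for arbitrarily
large $s$, while $\hat R_s>6vs^{1-\alpha}$ for all large $s$. For such an $s$ choose an integer $t\in[s/2,s]$ as in
\eqref{e:up}. Then
\[ R_t\le\hat R_s+6vs^{1-\alpha}\le2\hat R_s\le L(s/2)\le L(t). \]
This proves (b).
\end{proof}

\end{document}
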